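\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf On the third smallest base for which $1$ has countably many expansions, and the dimension of the set of such bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\B_{1,\aleph_0}$ consist of those $q\in(1,2)$ for which the equation $1=\sum_{i\ge1}\delta_iq^{-i}$ has exactly $\aleph_0$ solutions $(\delta_i)\in\{0,1\}^{\mathbb N}$. Its least element is the golden ratio, and Zou, Wang, Lu and Baker proved that the next one is $q_3\approx1.68042$. We prove that the third is $q_f\approx1.75488$, the real root of $x^3-2x^2+x-1$. We also find the Hausdorff dimension of $\B_{1,\aleph_0}\cap(1,t]$ for every $t\le2$: it is half the dimension of the set of $q\le t$ for which $1$ has a unique expansion. In particular $\B_{1,\aleph_0}$ has dimension $1/2$, and its smallest condensation point is the Komornik--Loreti constant.
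\end{abstract}

\section{Introduction}

Fix $q\in(1,2)$. For $(\delta_i)\in\{0,1\}^{\mathbb N}$ put
$$\Pi_q((\delta_i))=\sum_{i=1}^\infty\frac{\delta_i}{q^i}.$$
The range of $\Pi_q$ is $I_q=[0,\frac1{q-1}]$, and the elements of $\Sigma_q(x)=\Pi_q^{-1}(x)$ are the \emph{$q$-expansions} of $x$. We write $U_q$ for the set of points with exactly one $q$-expansion. For $m\in\mathbb N\cup\{\aleph_0\}$ let
$$\B_m=\{q:\#\Sigma_q(x)=m\text{ for some }x\},\qquad \B_{1,m}=\{q:\#\Sigma_q(1)=m\}.$$
Let $q_3\approx1.68042$, $\check q\approx1.71064$ and $q_f\approx1.75488$ be the roots in $(1,2)$ of
$$x^5-x^4-x^3-x+1,\qquad P(x)=x^4-2x^2-x-1,\qquad p(x)=x^3-2x^2+x-1,$$
respectively. The earlier results closest to ours are these.
\begin{itemize}
\item $\B_{1,\aleph_0}\cap(1,q_3]=\{\frac{1+\sqrt5}2,q_3\}$, and $1$ has $2^{\aleph_0}$ expansions in every other base $q\le q_3$ \cite{EHJ,ZWLB}.
\item If $q<q_f$ and $q\ne\check q$, then every point has either one or infinitely many $q$-expansions \cite{Sid,BS}.
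\item $\B_{\aleph_0}\cap(1,q_f)$ is infinite and discrete, and does not contain $\check q$ \cite{Sid,Baker,ZK}.
\item $\min\B_{1,1}$ is the Komornik--Loreti constant $q_{KL}\approx1.78723$ \cite{KL}. Moreover $\dim_H(\B_{1,1}\cap(1,t])=\max_{q\le t}\dim_HU_q$ \cite{KKLL}. This number is positive exactly when $t>q_{KL}$, and it is $1$ when $t=2$.
\item Each $\B_{1,m}$ has the cardinality of the continuum. For $m\ge2$ and $m=\aleph_0$ this was proved in \cite{EJ1,EJ2}, using bases close to $2$.
\end{itemize}

This leaves two questions. Which element of $\B_{1,\aleph_0}$ follows $q_3$, and how large does the set become afterwards? Our first theorem extends the main theorem of \cite{ZWLB}.

\begin{theorem}\label{T1}
$\B_{1,\aleph_0}\cap(1,q_f]=\{\frac{1+\sqrt5}2,\,q_3,\,q_f\}$. In every other base $q\le q_f$ the number $1$ has $2^{\aleph_0}$ expansions.
\end{theorem}

In \cite{ZWLB} two elements of $\B_{\aleph_0}$ had to be shown to lie outside $\B_{1,\aleph_0}$. Here there are infinitely many, and their degrees are unbounded. Our second theorem covers the whole range of bases.

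\begin{theorem}\label{T2}
For every $t\in(1,2]$,
$$\dim_H\big(\B_{1,\aleph_0}\cap(1,t]\big)=\tfrac12\dim_H\big(\B_{1,1}\cap(1,t]\big).$$
The right-hand side is also a lower bound for $\dim_H(\B_{1,m}\cap(1,t])$ for every $m\in\mathbb N$.
\end{theorem}

The elements of $\B_{1,\aleph_0}$ below $q_{KL}$ are algebraic (Lemma \ref{conj}), so we obtain the following.

\begin{corollary}
$\dim_H\B_{1,\aleph_0}=\frac12$. The set $\B_{1,\aleph_0}\cap(1,t]$ is uncountable if and only if $t>q_{KL}$.
\end{corollary}

We do not determine the individual elements of the countable set $\B_{1,\aleph_0}\cap(q_f,q_{KL})$.

Section 2 collects the results we quote and two necessary conditions for countability. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. These two sections are independent of each other.

\section{Preliminaries}

Throughout, $z=1/q$ and $z^\infty=0$. We write $\sigma$ for the shift and a bar for the reflection $0\leftrightarrow1$, and we order sequences lexicographically. Let $T_{q,i}(x)=qx-i$. Both $T_{q,0}(x)$ and $T_{q,1}(x)$ lie in $I_q$ exactly when $x$ is in the \emph{switch region} $S_q=[\frac1q,\frac1{q^2-q}]$. Elsewhere the next digit is forced. Let $\mathbf U_q=\Pi_q^{-1}(U_q)$, and let $h(q)$ be the exponential growth rate of the number of its subwords.

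\medskip
\noindent\textbf{Lemma A} \cite{GS} \emph{If $q<q_{KL}$, every element of $\mathbf U_q$ is eventually periodic. If $\frac{1+\sqrt5}2<q\le q_f$, then $\mathbf U_q$ consists of $0^\infty$, $1^\infty$, $0^k(10)^\infty$ and $1^k(10)^\infty$, $k\ge0$.}

\medskip
\noindent\textbf{Lemma B} \cite{EJK,KKL,AK} \emph{Let $a(q)$ be the largest $q$-expansion of $1$ not ending in $0^\infty$. Then $y\in\mathbf U_q$ if and only if every shift of $y$ or $\bar y$ that begins with $0$ is smaller than $0a(q)$. An expansion $y$ of $1$ is unique if and only if all these shifts are smaller than $0y$. The sets $\mathbf U_q$ increase with $q$, the function $h$ is continuous, and $\dim_HU_q=h(q)/\log q<1$ for $q<2$.}

\medskip
\noindent\textbf{Lemma C} \cite{Siegel,Smyth} \emph{Let $\theta_0\approx1.32472$ be the real root of $x^3-x-1$. It is the only Pisot number below $1.38$. If $\alpha\neq0$ is an algebraic integer not conjugate to $1/\alpha$, the product of the moduli of its conjugates outside the unit circle is at least $\theta_0$.}

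\medskip
For a word $w$ of length $n$ put $R_w(x)=x^n-\sum_{i\le n}w_ix^{n-i}$. Thus $R_w(q)$ is the image of $1$ under the maps prescribed by $w$. The next lemma is the argument of \cite[Section 4]{ZWLB}.

\begin{lemma}\label{conj}
Let $q<q_{KL}$ and let $\Sigma_q(1)$ be at most countable. Then $q$ is algebraic. If $R_w(q)\in I_q$ and $\alpha$ is a conjugate of $q$ with $|\alpha|>1$, then $R_w(\alpha)=\sum_{i\ge1}\delta_i\alpha^{-i}$ for some $\delta_i\in\{0,1\}$. In particular
\begin{equation}\label{cb}
|R_w(\alpha)|\le\frac1{2|\alpha-1|}+\frac1{2(|\alpha|-1)} .
\end{equation}
If moreover $q\le q_f$, then $q$ has no real conjugate $\le-1.2$.
\end{lemma}

\begin{proof}
The set $\Sigma_q(R_w(q))$ is compact and at most countable, so it has an isolated point $(\delta_i)$. This sequence has a tail in $\mathbf U_q$, so it is eventually periodic. Hence $R_w(q)=\sum\delta_iq^{-i}$ is a nontrivial algebraic relation, and $\alpha$ satisfies it too. Writing $\delta_i=\frac12\pm\frac12$ gives \eqref{cb}. If $q\le q_f$ we may take $w=10$. For $\alpha=-y<-1$ we get $y^2+y\le1/(y^2-1)$, which fails for $y\ge1.2$.
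\end{proof}

For the rest of this section let $q\in(q_3,q_f)\setminus\{\check q\}$. As in \cite{Baker,ZWLB}, we follow successive visits to $S_q$. Put
$$c=2+q-q^2,\qquad \eps=1-q^2(1-c)=-(q+1)p(q),$$
so that $0<\eps<z<c<1$. Rescale $I_q$ by the factor $q^2-1$. The two maps become $\xi\mapsto q\xi$ and $\xi\mapsto q\xi-q^2+1$, and the switch region becomes $[q-z,1+z]\subset(1,q)$. We identify $\xi$ with its reflection $q+1-\xi$. The two images of a point of the switch region are then of the form $d$ and $c-d$, with $d\in[0,c]$. By Lemma A, such a $d$ has a unique expansion if and only if $d=z^l$ with $1\le l\le\infty$.

\begin{lemma}\label{rule}
Let $z^{n+1}<d<z^n$ with $n\ge0$. Let $\tau_0\le1$ be one of the numbers $q^{n+2}(d-z^{n+1})$ and $q^{n+2}(z^n-d)$, and let $\tau$ be the first of $\tau_0,q^2\tau_0,q^4\tau_0,\dots$ that is at least $1-c$. Then the first point of the switch region reached from $d$ has images $1-\tau$ and $c-1+\tau$.
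\end{lemma}

\begin{proof}
The orbit is forced until it reaches $\xi=q^{n+1}d\in(1,q)$. The two numbers in the statement are $q(\xi-1)$ and $q(q-\xi)$. Reflection exchanges them, so assume $\tau_0=q(\xi-1)$. If $1-c\le\tau_0\le1$, then $\xi$ is in the switch region and has the stated images. If $\tau_0<1-c$, the digits $01$ are forced, and they multiply $\xi-1$ by $q^2$.
\end{proof}

Since $q\notin\B_2$, no number $c-z^k$ is a power of $z$. Let $\tau_k$ be the value of $\tau$ for $d=c-z^k$. Define a directed graph $\mathcal G_q$ on $\{1,2,\dots,\infty\}$ by
$$k\to l\quad\Longleftrightarrow\quad z^l\in\{1-\tau_k,\ c-1+\tau_k\}.$$
Every vertex has at most one outgoing edge.

\begin{lemma}\label{path}
If $\Sigma_q(1)$ is at most countable, then $\mathcal G_q$ has an infinite path and $(q^2-1)^{-1}\in\mathbb Z[q]$.
\end{lemma}

\begin{proof}
Every point has one or infinitely many expansions, and $q<q_{KL}$, so $\Sigma_q(1)$ is infinite. Take an isolated point of its derived set (compare \cite[Proposition 2.7]{Baker}). This expansion visits $S_q$ infinitely often. At every late visit the branch not taken has finitely many expansions, hence one, so it equals some $z^k$. These $k$ form an infinite path.

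For $k=\infty$ the next two images are $\eps$ and $c-\eps$, so $\infty\not\to\infty$ and some $k$ is finite. Thus $1$ has an expansion $w(01)^\infty$, which means that $R_w(q)=(q^2-1)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first list the bases that can satisfy Lemma \ref{path}, and then exclude them by arithmetic arguments. Decimal values of algebraic numbers are accurate to one unit in the last place.

\begin{proposition}\label{list}
Let $q\in(q_3,q_f)\setminus\{\check q\}$ and suppose that $\mathcal G_q$ has an infinite path. Then $q$ is a root of one of the following polynomials.
\begin{itemize}
\item[(A)] $f_1=x^5-x^4-x^3-1$, \ $f_2=x^7-x^6-x^5-x^4+x^3-1$, \ $f_3=x^7-x^5-x^4-2x^3-2x^2-x-1$, \ $f_4=x^6-2x^4-2x^3+x+1$, \ $f_5=x^8-2x^6-2x^5+x+1$.
\item[(B)] $(-x)^NP+B$, where $B=1$ and $N\ge3$, or $B=P+x^2$ and $N\ge4$, or $B=x^2+x+1$ and $N=5$.
\item[(C)] $x^NA+B$, where
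$$\begin{array}{llll}
\mathrm{(C1)}&A=(x+1)p,&B=x^2+1,&N\ge5;\\
\mathrm{(C2)}&A=(x+1)p,&B=x-1,&N\ge4\text{ even};\\
\mathrm{(C3)}&A=(x+1)^2p,&B=1,&N\ge2\text{ even};\\
\mathrm{(C4)}&A=(x+1)^2p,&B=A+x^3,&N\ge4\text{ even}.
\end{array}$$
\end{itemize}
\end{proposition}

\begin{proof}
Put
\begin{gather*}
\delta_2=c-2z^2=-z^2(q-1)(q^3-2q-2),\\
\delta_3=c-z-z^3=-z^3(q-1)P(q),\qquad \delta_4=c-z-z^4=z^4(q^2-1)\eps .
\end{gather*}
Let $b_1\approx1.71971$ and $b_2\approx1.74526$ be the bases at which $-q^5\delta_3$ equals $1-c$ and $1$, respectively. Lemma \ref{rule} gives the following.
\begin{itemize}
\item $\tau_2=q^3\delta_2$ up to $1.73867$, and $\tau_2=q^5\delta_2$ afterwards.
\item Below $1.74169$ we have $\tau_1=\tau_3=(-q)^m\delta_3$ for some $m\ge4$. From there on $\tau_3=-q^3\delta_3$ and $c-1+\tau_3<z^4<c-z$, so $3\to l$ forces $l\ge5$.
\item $\tau_1=-q^5\delta_3$ on $[b_1,b_2]$. Above $b_2$, $\tau_1=q^m\delta_4$ with $m\ge7$ odd.
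\item If $\eps<z^2$, then $\tau_4=q^m\delta_4$ with $m\ge4$ even. Here $m=4$ up to $1.73867$, and $m=6$ from there to beyond $b_2$.
\item (Type I.) If $k\ge4$ and $z^{k-2}\le\eps$, one of the next two images is $\eps-z^{k-2}$. The other is at least $c-\eps>z^3$. So for $l\ge3$ we have $k\to l$ if and only if $\eps=z^{k-2}+z^l$.
\item (Type II.) If $k\ge5$ and $z^{k-2}>\eps$, one of the next two images is $z^{k-4}-(q^2-1)\eps\in(z^{k-2},z^{k-4})$. The other exceeds $c-z>z^4$. So for $l\ge4$ we have $k\to l$ if and only if $l=k-3$ and $\eps=z^{k-3}/(q+1)$. Edges to smaller $l$ require $k\le7$.
\end{itemize}

\emph{Loops.} A loop $k\to k$ means that $\tau_k\in\{1-z^k,1-c+z^k\}$, and we substitute the formulas above.
\begin{itemize}
\item For $k=2$ we get $f_1,f_2,f_4,f_5$.
\item For $\tau_k=(-q)^m\delta_3$, the values $1-z$ and $1-c+z^3$ give the first two families in (B); the case $B=1$, $N=2$ is $q_3$. The values $1-z^3$ and $1-c+z$ are impossible below $b_1$, where $\tau_k<1-\eps<0.71$. For $m=5$ they give the last polynomial in (B), and (C3) with $N=2$.
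\item For $\tau_k=q^m\delta_4$ we get (C2) and (C3) if $k=1$. If $k=4$ we get (C4) and the equation $q^N\eps=q^2+1$.
\item Loops of type I also give $q^N\eps=q^2+1$, with $N\ge4$. This is $(x-1)f_3$ if $N=4$, and (C1) otherwise.
\end{itemize}
It remains to show that there is no infinite path when $\mathcal G_q$ has no loop.

Consider an infinite path all of whose edges have type I or II. An edge $k\to k-3$ of type II cannot be followed by an edge of type I, since $z^{k-5}>\eps$. Nor can it be followed by one of type II, since $\eps$ determines $k$. So all edges have type I, and $z^{k_{i+1}}=\eps-q^2z^{k_i}$. A bounded solution of this recursion is constant, which gives a loop. We may therefore assume that there is a cycle of length at least two through some vertex $l\le4$, with an edge of neither type.

The edges listed below are found by equating one of the displayed images with $z^l$ or $c-z^l$. Each such equation has at most one solution in its range, because the derivative of the image with respect to $q$ has modulus greater than $3$, while those of $z^l$ and $c-z^l$ have modulus less than $3$.

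\emph{Case 1: $q<b_1$.} The vertex $2$ has no outgoing edge, and all edges leaving vertices $k\ge4$ have type I. Since $\tau_1=\tau_3$, the cycle must enter $\{1,3\}$ from some $k\ge4$. This can happen only at $1.68514$ ($4\to3$), $1.70490$ ($5\to1$), $1.70631$ ($5\to3$) and $1.71783$ ($6\to3$). The second base is the root of $f_1$, which has a loop. At the others, $\{1-\tau_3,c-1+\tau_3\}$ is $\{0.193,0.653\}$, $\{0.331,0.464\}$ and $\{0.319,0.448\}$. None of these numbers is a power of $z$.

\emph{Case 2: $b_1\le q\le b_2$.} Table \ref{tab} locates the edges. A cycle through $l\le4$ requires $q$ to occur both in column $l$ and in row $l$. (Column $3$ has no entry beyond $1.74169$.) After discarding the loops shown in the table, we are left with the paths
\begin{gather*}
4\to2\to3\ \ (1.72004),\qquad 7\to3\to4\ \ (1.72420),\qquad 2\to4\to3\ \ (1.72824),\\
k\to3\to2\ \ (1.73251),\qquad k\to4\to2\ \ (1.74243),
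\end{gather*}
and with the edge $8\to4$ at $1.73804$. Each of the five paths ends at a vertex with no outgoing edge. The edge $8\to4$ means that $\eps=z^6+z^4$, and then $6\to6$ is a loop.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|p{2.5cm}|p{1.5cm}|p{2.5cm}|p{2.5cm}|p{3.3cm}}
from $\backslash$ to&$1$&$2$&$3$&$4$&$\ge5$\\\hline
$1,3$&1.72629, 1.74105&1.73251, 1.73469&1.72732, 1.73931&1.72420, 1.74189&$[b_1,1.72001]$, $[1.72023,1.72125]$, 1.72235, 1.74334, $[1.74416,b_2]$\\\hline
$2$&1.72208&none&1.72004, 1.74064&1.72824&1.73278, $[1.73532,1.73867]$\\\hline
$4$&1.73018&1.72004, 1.74243, 1.74333&1.72824, 1.73967&1.73278&$[1.73532,1.73867]$\\\hline
$\ge5$&1.72004, 1.72824, 1.73278, 1.74370, $[1.73532,1.73867]$&1.74105, 1.74370&1.72420, 1.72778, $[1.72981,1.73251]$&1.72869, 1.73469, 1.73804, 1.73993, $[1.74101,1.74243]$&not needed
\end{tabular}
\caption{Bases in $[b_1,b_2]$ at which edges occur. An interval encloses a monotone sequence of solutions. The first row applies to the vertex $3$ only below $1.74169$.}\label{tab}
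\end{table}

\emph{Case 3: $q>b_2$.} The only edges from $k\ge5$ to $l\le4$ are $6\to3$ at $1.74710$, $7\to4$ at $1.75049$, and $5\to3$ and $7\to1$ at $1.75091$. The pair $\{1-\tau_l,c-1+\tau_l\}$ is then $\{0.042,0.653\}$, $\{0.250,0.437\}$ and $\{0.073,0.612\}$, respectively, so $l$ has no outgoing edge. Hence the cycle lies in $\{1,2,3,4\}$.

The vertex $3$ leads only to $l\ge5$, and $2$ leads only to $3$, so the cycle is $1\to4\to1$. Now $\tau_1/\tau_4$ is an odd power of $q$, and both numbers lie in $[1-c,q^2(1-c))$. Thus $\tau_1/\tau_4=q^{\pm1}$. But both belong to
$$\{1-z,\ 1-z^4,\ 1-c+z,\ 1-c+z^4\}\subset(0.4,0.44)\cup(0.87,0.9),$$
a contradiction.
\end{proof}

In the next three lemmas we assume that $q\in(q_3,q_f)$ and that $\Sigma_q(1)$ is at most countable. If $q\ne\check q$, then by Lemma \ref{path} and Proposition \ref{list} both $q-1$ and $q+1$ are algebraic units. So the minimal polynomial $f$ of $q$ satisfies
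\begin{equation}\label{unit}
|f(1)|=|f(-1)|=1 .
\end{equation}

\begin{lemma}\label{LA}
$q$ is not a root of a polynomial in {\rm(A)}.
\end{lemma}

\begin{proof}
All roots of these polynomials have modulus less than $2$. The values $-f_1(-4)=1217$, $f_2(4)=11071$, $f_3(3)=1787$, $f_4(-3)=619$ and $f_5(3)=4621$ are prime, so the five polynomials are irreducible. The first three violate \eqref{unit}.

For $f_4$ and $f_5$, let $w$ be the concatenation of the blocks below. Beside each block are the coefficients, in decreasing degree, of $R_v$ modulo $f_i$, where $v$ is the word read so far.
{\small$$\begin{array}{ll|ll}
\multicolumn{2}{c|}{f_4}&\multicolumn{2}{c}{f_5}\\\hline
1011010111&(1,-1,1,-2,-1,-2)&1011111011&(-1,1,3,-1,-2,0,-2,-3)\\
1011101011&(-3,4,4,0,-3,-5)&1101101111&(2,-2,-1,0,-3,-2,-1,-2)\\
0101001011&(3,1,-9,-1,-3,3)&0010001111&(4,-1,-9,-1,0,-5,0,2)\\
1101001010&(9,-9,-9,-5,2,5)&1100010111&(0,5,-5,-6,2,-3,-4,2)\\
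1110100&(11,-11,-11,-7,3,7)&1111&(2,-5,4,2,-6,-1,0,-5)
\end{array}$$}
For $f_4$ we have $q\approx1.6892887$ and $R_w(q)\approx0.81\in I_q$. At the conjugate $\alpha\approx-0.92321+0.44641i$ we get $|R_w(\alpha)|>21$, whereas the bound in \eqref{cb} is less than $20$.

For $f_5$ we have $q\approx1.7460090$ and $R_w(q)\approx0.78\in I_q$. At $\alpha\approx-0.7439+0.7158i$ we get $|R_w(\alpha)|>17$, whereas the bound is less than $16$.
\end{proof}

\begin{lemma}\label{LB}
$q\neq\check q$, and $q$ is not a root of a polynomial in {\rm(B)}.
\end{lemma}

\begin{proof}
Suppose that $q$ is a root of $F=(-x)^NP+B$. We include $\check q$ by allowing $N=0$ and $B=0$. For $x=e^{i\theta}$ we have $\re(P/x^2)=-2-\cos\theta$. Hence $|B|\le|P|$ on the unit circle, with strict inequality except possibly at $\pm1$. Since $P$ has two roots outside the circle, $F$ has at most two, by Rouch\'e's theorem.

We have $P(-1.2)=-0.6064$ and $P(-1.35)>0$, which gives $F(-1.2)<0<F(-1.35)$. So the second of these roots is $-y$ with $1.2<y<1.35$. By Lemma \ref{conj} it is not conjugate to $q$. Therefore $y$ is a Pisot number, and $y=\theta_0$ by Lemma C.

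As $P(-\theta_0)=-\theta_0^{-8}$, we get $B(-\theta_0)=\theta_0^{N-8}$. The possible values of $B(-\theta_0)$ are $0$, $1$, $1.649$ and $1.430$, so $B=1$ and $N=8$. In that case $F=(x+1)(x^3-x+1)g$. The polynomial $g$ has one root outside the unit circle and none on it, so $g=f$. But $g(-1)=F'(-1)=7$, contrary to \eqref{unit}.
\end{proof}

The polynomials in (C) can have many roots outside the unit circle, so they need a different argument. We use the fact that their resultant with $p$ is $\pm1$.

\begin{lemma}\label{LC}
$q$ is not a root of a polynomial in {\rm(C)}.
\end{lemma}

\begin{proof}
Suppose that $q$ is a root of $F=x^NA+B$. Write $F=(x-1)fG$ in case (C1) and $F=fG$ otherwise, and let $d=\deg G$. By \eqref{unit}, in the four cases
$$|G(1)|=2N-1,\ 2,\ 3,\ 7,\qquad |G(-1)|=1,\ 2,\ 1,\ 1 .$$
Also $|G(0)|=1$, and $\operatorname{Res}(G,p)=\pm1$ because $\operatorname{Res}(B,p)=\pm1$.

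\emph{Step 1: {\rm(C4)} with $N\le12$.} Here $F=(x^N+1)A+x^3$. If $|x|=\sqrt2$ and $u=\re x$, then
$$|A|^2=(3+2u)^2(11-14u+16u^2-8u^3)>1,$$
so $|(x^N+1)A|>|x|^3$. Hence every root $\alpha\neq q$ has $|\alpha|<\sqrt2$, that is, $|2-\alpha|>\sqrt2\,|1-\alpha|$. As $F<0$ on $(-\infty,\sqrt2]$, the polynomial $G$ is positive on $\mathbb R$ and $d\geq2$. Thus $G(2)>14$, and $G(2)\equiv G(-1)=1\pmod3$.

For $N=4,6,8,10,12$ the prime factorizations of $F(2)$ are $7\cdot23$, $593$, $11\cdot211$, $7\cdot1319$ and $13\cdot2837$. So $N=8$ and $G(2)=211$. The fourth difference $G(2)-4G(1)+6G(0)-4G(-1)+G(-2)$ is divisible by $24$, so $G(-2)\equiv7\pmod{24}$. No positive divisor of $F(-2)=-67\cdot73$ has this form. From now on $N\ge14$ in case (C4).

\emph{Step 2: the roots outside the unit circle.} The roots of $p$ are $q_f$, $\omega$ and $\bar\omega$, where $\omega\approx0.12256+0.74486i$. If $|x|=1$ and $u=\re x$, then
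\begin{equation}\label{id}
|p|^2=1-4u+12u^2-8u^3=|x^2-x+1|^2+|(x-1)(x^2+1)|^2 .
\end{equation}
If $\re x\le-\frac78$, the position of the three roots gives $|p(x)|\ge|p(\re x)|>4.07$.

In case (C2) we have $|p|\ge1$ and $|x+1|>|x-1|$ on the boundary of $\{|x|>1,\ \re x>\frac12\}$. By Rouch\'e's theorem, $q$ is the only root of $F$ in this region.

In the other cases we claim that every root $\alpha$ of $G$ with $|\alpha|>1$ satisfies $|\alpha+1|<\frac12$. It suffices to show that $|x^NA|>|B|$ on the boundary of $\{|x|>1,\ |x+1|>\frac12\}$, with equality allowed at $x=1$. On the unit circle, where $u\ge-\frac78$, this follows from
\begin{align*}
&\mathrm{(C1)}\quad |A|^2-|B|^2=2(1-u)(1-2u+4u^2+8u^3),\\
&\mathrm{(C3)}\quad |A|^2=(2+2u)^2(1-4u+12u^2-8u^3)>1,\\
&\mathrm{(C4)}\quad \re(A/x^3)=-2+2u-4u^3<-\tfrac12 .
\end{align*}
On the arc $|x+1|=\frac12$, $r=|x|\ge1$, we have $|p|>4$. This settles (C1) and (C3). It also settles (C4) when $r\ge1.07$, since then $r^N>1+r^3$. If $x=-re^{i\theta}$ is on this arc and $r\le1.07$, then $0.875\le\cos\theta\le0.886$, and
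$$\re(A/x^3)=(r^2-r^{-2})\cos2\theta-2+r^{-1}\cos\theta+r^{-3}\cos3\theta<0.28-2+0.89+0.13<-\tfrac12 .$$
This proves the claim.

\emph{Step 3: a bound for $d$.} Let $\psi=(x-1)(x^2+1)(x^2-x+1)/p^2$. We have $F(i)F(e^{i\pi/3})\ne0$ and $\operatorname{Res}(G,p)=\pm1$. So the product over the roots of $G$ satisfies
\begin{equation}\label{low}
\prod|\psi(\alpha)|=|G(1)|\,|G(i)|^2\,|G(e^{i\pi/3})|^2\ge|G(1)| .
\end{equation}
In case (C2) it is at least $4$, because $1+i$ divides $G(i)$.

By \eqref{id}, $|\psi|\le\frac12$ on the unit circle. The maximum principle gives
$$|\psi(x)|\le\frac12\left|\frac{(1-\bar\omega x)(1-\omega x)}{(x-\omega)(x-\bar\omega)}\right|^2\quad(|x|\le1),\qquad
|\psi(x)|\le\frac{|q_fx-1|^2}{2|x|\,|x-q_f|^2}\quad(|x|\ge1).$$
For fixed $|x|$ the second bound increases with $\re x$. It is at most $0.5$ if $\re x\le-\frac78$, and at most $0.6$ if $\re x\le\frac12$.

Let $I$ be the Poisson integral of $|F|^2$ at $\omega$. Divide $F$ by the Blaschke product formed with its roots in the unit disc. Subharmonicity of the squared modulus of the quotient gives
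$$\prod_{F(\alpha)=0,\ |\alpha|<1}\left|\frac{1-\bar\alpha\omega}{\omega-\alpha}\right|^2\le K:=\frac I{|F(\omega)|^2}.$$
Together with Step 2, this shows that the product in \eqref{low} is at most $0.6^dK^2$ in case (C2), and at most $0.5^dK^2$ otherwise.

Since $A(\omega)=0$ and $N\ge\deg B$, the cross term in $|F|^2$ has Poisson integral zero. So $I$ is the Poisson integral of $|A|^2+|B|^2$, and $F(\omega)=B(\omega)$. Neither depends on $N$, and we find:
$$\begin{array}{c|cccc}
&\mathrm{(C1)}&\mathrm{(C2)}&\mathrm{(C3)}&\mathrm{(C4)}\\\hline
I\le&4.001&4.84&7.63&10.41\\
|F(\omega)|^2\ge&0.245&1.324&1&0.185\\
K^2\le&267&13.4&59&3170\\
d\le&4&2&4&8
\end{array}$$

\emph{Step 4: small degrees.} In case (C2), $G$ must be $x^2+1$ or $x^2\pm2x-1$. This is impossible, since $F(i)\ne0$ and all roots of $F$ have modulus less than $2$.

In the other cases $G$ has a root $\alpha$ with $r=|\alpha|>1$. Otherwise all its roots would lie on the unit circle, contradicting \eqref{low}. Both $\alpha$ and $1/\alpha$ lie in the disc $|x+1|<\frac12$. All roots of $G$ lie in $|x+1|\le2$, and $|G(-1)|=1$. Hence fewer than $d/2$ of them lie in the smaller disc.

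In cases (C1) and (C3), $\alpha$ is therefore the only root of $G$ in that disc. So it is real, and $\alpha\le-\theta_0$ by Lemma C. But $|x^NA|>|B|$ for $x\le-\theta_0$.

In case (C4), $F$ has no negative root, so the roots in that disc are exactly $\alpha$ and $\bar\alpha$. Lemma C gives $r>1.15$. With $\rho=|\alpha+1|$ we get
$$\rho^2|p(\alpha)|\le\frac{r^3}{r^{14}-1}<0.2504 .$$
Thus $\rho^2<0.062$ and $\re\alpha=(\rho^2-1-r^2)/2<-1.13$. This gives $|p(\alpha)|>6.12$, and so $\rho<0.203$. The remaining roots of $G$, at most six, lie in the closed unit disc, where $|1+x|^3|1-x|\le\sqrt{27}$. Therefore
$$7=|G(-1)^3G(1)|\le\rho^6(2+\rho)^2\cdot27^3<6.7,$$
a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.} The range $q\le q_3$ is covered by \cite{ZWLB}. Let $q_3<q<q_f$. By Lemma \ref{path}, Proposition \ref{list} and Lemmas \ref{LA}--\ref{LC}, the compact set $\Sigma_q(1)$ is uncountable, so it has $2^{\aleph_0}$ elements.

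That $q_f\in\B_{1,\aleph_0}$ is known \cite{KL2}. Indeed, in this base the orbit of $1$ meets the switch region only at its endpoints, and the expansions of $1$ are $(1100)^\infty$, $(1100)^k101^\infty$ and $(1100)^k11010^\infty$, $k\ge0$. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

By Lemma \ref{conj} we may assume $t>q_{KL}$. By \cite{KKLL} and Lemma B, the right-hand side in Theorem \ref{T2} is the supremum of $h(q)/(2\log q)$ over $q<t$. The letters introduced for the proof of Theorem \ref{T1} are now free to take other meanings.

\subsection{The lower bound}

Fix $q_*\in(q_{KL},t)$ and $0<\eta<h(q_*)$.

\begin{lemma}\label{base}
There are $q_0<q_*$ and an irreducible subshift of finite type $K\subset\mathbf U_{q_0}$, of entropy greater than $h(q_*)-\eta$, such that $1$ has a unique $q_0$-expansion $a$, and $\sigma^{n_0}a\in K$ for some $n_0$.
\end{lemma}

\begin{proof}
Consider the sequences $y$ such that every $0$ in $y$ or $\bar y$ is followed by a word of length $n$ smaller than the corresponding prefix of $a(q_*)$. They form a subshift of finite type inside $\mathbf U_{q_*}$. For any given $q<q_*$ it contains $\mathbf U_q$ when $n$ is large. Since $h$ is continuous, $\mathbf U_{q_*}$ therefore contains an irreducible subshift of finite type $Y$ of entropy greater than $h(q_*)-\eta$.

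Let $y^*$ be the largest element of $Y\cup\bar Y$ beginning with $0$. We may assume $y^*\in Y$. Forbid a long prefix of $y^*$ and its reflection, and take an irreducible component $K$ of maximal entropy. Its entropy is still greater than $h(q_*)-\eta$. Choose $y\in Y$ that begins with this prefix and has a tail in $K$.

Only finitely many shifts of $y$ and $\bar y$ lie outside $K\cup\bar K$. Let $0a$ be the largest of them that begins with $0$. It exceeds every element of $K\cup\bar K$ beginning with $0$. It is not periodic, since its tail lies in $K\cup\bar K$. So every shift of $a$ or $\bar a$ beginning with $0$ is smaller than $0a$.

Define $q_0$ by $\Pi_{q_0}(a)=1$. By Lemma B, $a$ is the unique $q_0$-expansion of $1$, and $K\cup\bar K\subset\mathbf U_{q_0}$. As $0a\in\mathbf U_{q_*}$, we have $\Pi_{q_*}(a)<1$, so $q_0<q_*$. Finally, replace $K$ by $\bar K$ if necessary.
\end{proof}

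Choose $M$, larger than the memory of $K$, such that $\Pi_{q_0}(y)\notin S_{q_0}$ whenever the first $M$ digits of $y$ occur in $a$ or in $K$. The complement of $U_{q_0}$ is dense, so there is a point close to $\Pi_{q_0}(K)$ whose orbit reaches $S_{q_0}$. Let $s$ be the word of its forced digits up to the first visit. We can arrange that the first $M$ digits of $s$ occur in $K$.

For every nonempty suffix $s'$ of $s$, the interval $\{\Pi_{q_0}(s'y):\Pi_{q_0}(y)\in S_{q_0}\}$ is disjoint from $S_{q_0}$. Indeed, it contains a point outside $S_{q_0}$. If it met $S_{q_0}$, it would contain an endpoint of $S_{q_0}$, and that endpoint would return to $S_{q_0}$. This is impossible, because the images of the endpoints are $0$, $1$ and their reflections, all of which lie in $U_{q_0}$.

Let $N$ be large. Call a \emph{block} any word $0a_1\dots a_Nus$ such that $a_{n_0+1}\dots a_Nus_1\dots s_M$ occurs in $K$, or the reflection of such a word. A sequence beginning with a block has value close to an endpoint of $S_{q_0}$. Hence there are $\kappa>0$ and a neighbourhood $O\subset(1,q_*)$ of $q_0$ such that the following holds for all large $N$.

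\medskip
\noindent$(*)$ \emph{If $y$ is a concatenation of blocks and $q\in O$, then $\Pi_q(\sigma^iy)$ is at distance at least $\kappa$ from $S_q$, unless one of the blocks starts at position $i+1$.}
\medskip

For positions in the final word $s$ or $\bar s$ of a block this follows from the previous paragraph. For the other positions it follows from the choice of $M$. By $(*)$, if two concatenations $y<y'$ first differ at a position $i$ that does not start a block in either of them, then
\begin{equation}\label{ord}
\Pi_q(y')-\Pi_q(y)\ge\kappa q^{-i}.
\end{equation}

Choose words $P_0<P_1$ of equal length that extend $0a_1\dots a_N$ by digits admissible in $K$. For suitable large $k$ there is a block $E$ of length $k$ beginning with $P_1$, and there is a set $\mathcal V$ of at least $e^{k(h(q_*)-\eta)}$ blocks of length $k$ beginning with $\overline{P_0}$. Given $V_1,V_2,\ldots\in\mathcal V$, put
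$$y=EE\,V_1V_1\,V_2V_2\,V_3V_3\cdots,\qquad y_j=E\,V_{j+1}\,V_1\,V_{j+2}\,V_2\,V_{j+3}\cdots\quad(j\ge0),$$
so that $y=Ey_0$. Define $q$ by $\Pi_q(y)=1/q$, that is, $\Pi_q(\sigma y)=1$. If $N$ is large, then $q\in O$.

Comparing block by block gives the digitwise identity $y_j-y=0^k(V_{j+1}y_{j+1}-y)$. Writing $V_{j+1}=1V'_{j+1}$ and using $\Pi_q(y)=1/q$ twice, we obtain
\begin{equation}\label{branch}
\Pi_q(y_j)=\Pi_q(1\,0^k\,V_{j+1}'\,y_{j+1}).
\end{equation}

By \eqref{ord}, a concatenation beginning with $P_0$ has value less than $\Pi_q(y)=\min S_q$. By symmetry, one beginning with $\overline{P_0}$ has value greater than $\max S_q$. So a concatenation can be in $S_q$ only at the start of a block $E$. The zeros in \eqref{branch} are also forced: $V'_{j+1}$ begins with $\bar a_1=0$, so $\Pi_q(V'_{j+1}y_{j+1})<1/q$.

Consequently the orbit of $1$ is forced until it reaches $\Pi_q(y_0)$. At $\Pi_q(y_j)$, the digit $0$ leads to a point with a unique expansion, and the digit $1$ leads by forced digits to $\Pi_q(y_{j+1})$. Thus $q\in\B_{1,\aleph_0}$.

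For finite $m$, replace $V_m$ by $\overline{V_m}$ throughout. Then \eqref{branch} holds for $j\le m-2$. By \eqref{ord}, $\Pi_q(y_{m-1})<\Pi_q(y)$, so $y_{m-1}\in\mathbf U_q$. Thus $q\in\B_{1,m}$.

Finally, suppose that two choices $y,y'$ first differ at position $i$, and let $q,q'$ be their bases. Then
$$\kappa q_*^{-i}\le|\Pi_q(\sigma y)-\Pi_q(\sigma y')|=|\Pi_{q'}(\sigma y')-\Pi_q(\sigma y')|=O(|q-q'|).$$
Choose the $V_j$ independently and uniformly. By the mass distribution principle, the bases obtained form a set of dimension at least
$$\frac{\log\#\mathcal V}{2k\log q_*}\ge\frac{h(q_*)-\eta}{2\log q_*}.$$
This proves both lower bounds in Theorem \ref{T2}.

\subsection{An entropy estimate}

Fix $q$. For $x\in\mathbb R^d$ let $[x]_n$ be the dyadic cube containing $x$ whose side lies in $(z^n/2,z^n]$. For a random vector $X$, or for its law, put $H_n(X)=H([X]_n)$. Let $\pi_L$ be the orthogonal projection with kernel $L$. We use Hochman's inverse theorem, in which a \emph{component} of a measure is its normalized restriction to a dyadic cube, rescaled to unit size.

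\medskip
\noindent\textbf{Lemma D} \cite[Theorem 2.8]{Hoch} \emph{Given $\epsilon,R>0$ and $m$, there is $\beta>0$ such that the following holds for all large $k$. If $\mu,\nu$ are probability measures on $[-R,R]^d$ and $H_k(\mu*\nu)<H_k(\mu)+\beta k$, then there are subspaces $L_i$, $i<k$, with this property. For uniformly random $i$, with probability at least $1-\epsilon$, a random level $i$ component $\mu'$ of $\mu$ satisfies
$$H_m(\mu')\ge H_m(\pi_{L_i}\mu')+m\dim L_i\log q-\epsilon m-O(1),$$
and a random level $i$ component of $\nu$ gives mass at least $1-\epsilon$ to the $\epsilon$-neighbourhood of a translate of $L_i$.}

\medskip
The statement in \cite{Hoch} is indexed by dyadic levels. Each of these occurs once or twice among ours, so the two versions are equivalent. Recall also that $H_k(\mu)/k$ is the average of $H_m(\mu')/m$ over the components, up to $O(1/m+m/k)$. Apply this to $\nu$: if $H_k(\nu)\ge\eta k$ and $\epsilon$ is small, then at least $\eta'k$ of the $L_i$ are nonzero, where $\eta'>0$ depends only on $\eta$ and $d$.

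Let $(\xi_i)_{i\in\mathbb Z}$ be an ergodic stationary process with finitely many values in $\mathbb R^d$. Put $X=\sum_{i\ge1}\xi_iz^i$ and $X_n=\sum_{i=1}^n\xi_iz^i$. The next proposition adapts the argument given in \cite{Hoch} for self-similar measures. For ergodic measures on the line, see \cite{JR}.

\begin{proposition}\label{ent}
The limit $\delta(L)=\lim\frac1nH_n(\pi_LX)$ exists for every subspace $L$. Put $\delta=\delta(0)$. If $\delta(L)+\dim L\log q>\delta$ for every $L\ne0$, then $H_{Cn}(X_n)=n\delta+o(n)$ for every integer $C\ge2$.
\end{proposition}

\begin{proof}
Let $\mathcal F_i$ be generated by the $\xi_j$ with $j\le i$. Let $\mu_i$ be the conditional law of $\sum_{j\ge1}\xi_{i+j}z^j$ given $\mathcal F_i$. For a measure $\mu$ put $f_m(\mu,L)=\frac1mH_m(\pi_L\mu)+\dim L\log q$.

The $\sigma$-algebra $\mathcal F_i$ determines $[X]_i$ up to $O(1)$ choices. By concavity of entropy,
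\begin{equation}\label{loc}
H_{\mu_0}\big([\pi_LX]_{i+m}\,\big|\,[X]_i\big)\ge\mathbb E\big(H_m(\pi_L\mu_i)\,\big|\,\mathcal F_0\big)-O(1),
\end{equation}
and the same holds with $[\pi_LX]_i$ in place of $[X]_i$. So $\mathbb EH_n(\pi_L\mu_0)$ is superadditive up to a constant. It differs from $H_n(\pi_LX)$ by $o(n)$, because the mutual information between $(\xi_1,\dots,\xi_n)$ and $\mathcal F_0$ is $o(n)$. Hence $\delta(L)$ exists.

Summing over $i$ gives
$$f_n(\mu_0,L)\ge\frac1n\sum_{i<n}\mathbb E\big(f_m(\mu_i,L)\,\big|\,\mathcal F_0\big)-O(1/m+m/n).$$
By the ergodic theorem, the average tends in $L^1$ to $\mathbb Ef_m(\mu_0,L)$. Since $\mathbb Ef_n(\mu_0,0)\to\delta$, it follows that $f_n(\mu_0,0)\to\delta$ in probability. Moving $L$ by at most $z^m$ changes $f_m$ by $O(1/m)$. So, by the hypothesis and the compactness of the Grassmannians, there is $\kappa>0$ such that
$$\inf_{L\ne0}f_n(\mu_0,L)\ge\delta+\kappa$$
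with probability tending to $1$.

We claim that for each $\eta>0$ there is $\beta>0$ such that, with probability tending to $1$ as $k\to\infty$, every probability measure $\nu$ on a unit cube satisfies
\begin{equation}\label{grow}
H_k(\nu)\ge\eta k\ \Longrightarrow\ H_k(\mu_0*\nu)\ge H_k(\mu_0)+\beta k .
\end{equation}
Take $\epsilon$ much smaller than $\kappa\eta'$. Take $m>1/\epsilon$ so large that, outside an event of probability $\epsilon$, we have $f_m(\mu_0,0)\ge\delta-\epsilon$ and $\inf_{L\ne0}f_m(\mu_0,L)\ge\delta+\kappa$. By the ergodic theorem, with probability tending to $1$, the expected proportion (given $\mathcal F_0$) of $i<k$ for which $\mu_i$ violates these inequalities is at most $2\epsilon$. Let $\beta$ be given by Lemma D. If \eqref{grow} fails, then Lemma D and \eqref{loc} give
$$f_k(\mu_0,0)\ge\frac1k\sum_{i<k}\mathbb E\big(f_m(\mu_i,L_i)\,\big|\,\mathcal F_0\big)-O(\epsilon)\ge\delta+\kappa\eta'-O(\epsilon).$$
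The probability of this tends to $0$, which proves the claim.

Now fix a large $k$, and let $l$ run through $n,n+k,n+2k,\dots$ up to $Cn$. Let $\mathcal G_l$ be generated by $[X_n]_l$ and $\xi_{n+1},\dots,\xi_l$, and let $\nu_l$ be the conditional law of $q^lX_n$ given $\mathcal G_l$. When $l-n$ is large, martingale convergence shows that the conditional laws of $(\xi_{l+1},\dots,\xi_{l+k})$ given $\mathcal G_l$ and given $\mathcal F_l$ are close in mean total variation. In particular, given $\mathcal G_l$, this word is nearly independent of $X_n$. Also, $\mathcal G_l$ determines $[X]_l$ up to $O(1)$ choices. For such $l$ we therefore have
$$H_{l+k}(X)-H_l(X)\ge H\big([X]_{l+k}\,\big|\,\mathcal G_l\big)-O(1)\ge\mathbb EH_k(\mu_l*\nu_l)-O(1).$$

Convolution decreases $H_k$ by at most $O(1)$. So by \eqref{grow} the right-hand side is at least
$$k\delta+\beta k\,\mathbb P\big(H_k(\nu_l)\ge\eta k\big)-o(k).$$
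The left-hand sides add up to $(C-1)n\delta+o(n)$. Hence the average over $l$ of $\mathbb P(H_k(\nu_l)\ge\eta k)$ tends to $0$ when $n\to\infty$ and then $k\to\infty$. As $\eta$ is arbitrary, so does $\frac1n\sum_l\mathbb EH_k(\nu_l)$. Finally,
\begin{align*}
\sum_l\mathbb EH_k(\nu_l)&\ge H\big([X_n]_{Cn}\,\big|\,[X_n]_n,\xi_{n+1},\dots,\xi_{Cn}\big)-O(n/k+k)\\
&\ge H_{Cn}(X_n)-H_n(X_n)-o(n)-O(n/k+k),
\end{align*}
because $(\xi_1,\dots,\xi_n)$ and $(\xi_{n+1},\dots,\xi_{Cn})$ have mutual information $o(n)$. Since $H_n(X_n)=H_n(X)+O(1)$, the proposition follows.
\end{proof}

\subsection{The upper bound}

We first discard a small set of bases. Let $\mathcal R(J,\ell,n)$ be the set of polynomials which vanish to order at most $\ell$ at $0$ and are determinants of matrices of size at most $J$, whose entries are polynomials of degree at most $n$ with coefficients in $\{0,\pm1\}$. Call $q\in(q_{KL},2)$ \emph{exceptional} if for some $J$ and $\ell$
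$$\liminf_{n\to\infty}\ \frac1n\log\min_{R\in\mathcal R(J,\ell,n)}|R(z)|=-\infty .$$

For fixed $J$ and $\ell$, these polynomials lie in a compact family of nonzero holomorphic functions on the unit disc. So there is $k=k(J,\ell)$ such that each set $\{z\in[\frac12,\frac23]:|R(z)|<\epsilon\}$, for small $\epsilon$, is covered by $k$ intervals of length $O(\epsilon^{1/k})$. Also $\#\mathcal R(J,\ell,n)=e^{O(n)}$. Hence the exceptional bases form a set of Hausdorff dimension $0$.

Call a subshift $Y$ \emph{separated} in base $q$ if $\Pi_q(y')-\Pi_q(y)$ is bounded below by a positive constant for all $y,y'\in Y$ with $y_1=0$ and $y'_1=1$. We apply $\Pi_q$ to $Y^J$ coordinatewise. Given $\lambda\in\mathbb R^J$, let $N_m$ be the largest number of prefixes of length $m$ of a set $\mathcal A\subset Y^J$ for which $\pi_{\mathbb R\lambda}\Pi_q(\mathcal A)$ has diameter at most $z^m$. Put
$$\Gamma(\lambda)=\liminf_{m\to\infty}\frac1m\log N_m .$$

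\begin{proposition}\label{slice}
Let $q\in(q_{KL},2)$ be nonexceptional, and let $Y$ be separated in base $q$, with entropy $\mathsf h<\log q$. For every $\eta>0$ there is $J$ such that $\Gamma(\lambda)\le\mathsf h/2+\eta$ whenever $\lambda\in(0,\infty)^J$ and no ratio $\lambda_j/\lambda_{j'}$, $j\ne j'$, is an integer power of $q$.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma(\lambda)$. We may assume $\Gamma>0$.

\emph{Step 1: an ergodic measure.} Take $N_n$ points with distinct prefixes in a set realizing $N_n$. Average the first $n$ shifts of the uniform measure on these points, and let $\mu$ be a limit point of the averages. Denote the digit vectors by $\xi_i\in\{0,1\}^J$.

For the chosen points, the first $l$ digit vectors determine $[\pi_{\mathbb R\lambda}X_m\circ\sigma^l]_m$ up to $O(1)$ choices, provided $l\le n-m$. The chain rule and the concavity of conditional entropy therefore give, for every $m$,
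$$m\Gamma\le H(\xi_1,\dots,\xi_m)-H_m(\pi_{\mathbb R\lambda}X)+O(1)$$
under $\mu$. The entropy rate is the integral of those of the ergodic components, and $H_m$ is concave. So some ergodic component has entropy rate at least $\Gamma+\delta(\mathbb R\lambda)$. We work with this component. By separation, its entropy rate is $\delta(0)$.

\emph{Step 2: a maximal subspace.} Put $\gamma(V)=\delta(0)-\delta(V)$. Choose a subspace $V\ni\lambda$ of maximal dimension $\rho$ subject to
\begin{equation}\label{gam}
\gamma(V)\ge\Gamma+(\rho-1)\log q .
\end{equation}
By Step 1 there is such a subspace. The vector $X$ is a linear function of $\pi_VX$ and of $\rho$ suitable coordinates, so $\gamma(V)\le\rho\mathsf h$. Thus $\rho\le(1-\mathsf h/\log q)^{-1}$, and we take $J$ larger than this bound.

By maximality, the process $(\pi_V\xi_i)$ in $V^\perp$ satisfies the hypothesis of Proposition \ref{ent}. So there are $C_n\to\infty$ with
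$$H\big(\xi_1,\dots,\xi_n\,\big|\,[\pi_VX_n]_{C_nn}\big)\ge n\gamma(V)-o(n).$$
Hence there is a set $\mathcal A_n$ of $J$-tuples of words of $Y$ of length $n$, on which $[\pi_VX_n]_{C_nn}$ is constant, such that
\begin{equation}\label{size}
\log\#\mathcal A_n\ge n\gamma(V)-o(n).
\end{equation}

\emph{Step 3: formal relations.} To $u,u'\in\mathcal A_n$ that first differ at position $i$, attach the vector of polynomials $\sum_{l\ge i}(u_l-u_l')x^{l-i}$. We call it their \emph{normalized difference}. Pass to a subsequence of $n$ along which the set of normalized differences converges, in the Hausdorff metric of the product topology, to a set $\mathcal D$ of vectors of power series. Let $W$ be the span of $\mathcal D$ over $\mathbb Q((x))$.

The value at $z$ of a normalized difference is within $O(z^{(C_n-1)n})$ of $V$. So every minor of order $\rho+1$ formed from normalized differences is superexponentially small at $z$. As $q$ is not exceptional, all such minors formed from $\mathcal D$ vanish identically. Thus $\dim W\le\rho$.

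The values at $z$ of the elements of $\mathcal D$ lie in $V$, and we claim that they span $V$. Suppose that they lie in a smaller subspace $V'$, and extend the elements of $\mathcal A_n$ to points of $Y^J$. By separation, if two of them first differ before position $n-O(1)$, the orthogonal projections of their values onto $V'$ are at least a constant times $z^n$ apart. Then $\#\mathcal A_n=O(q^{(\rho-1)n})$, contradicting \eqref{gam} and \eqref{size}.

Call two linear forms \emph{equivalent} if they differ by a factor $\pm x^k$, $k\in\mathbb Z$. Since $\lambda\in V$, the claim shows that the $J$ coordinates are nonzero and pairwise inequivalent as forms on $W$.

\emph{Step 4: reduction to a line.} Suppose that on a subspace of $W$ of dimension at least $2$, many coordinates are nonzero and pairwise inequivalent. We show that many remain so on the kernel of a suitable nonzero coordinate. Here the second ``many'' tends to infinity with the first.

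Take independent coordinates $\ell,\ell'$. If neither kernel will do, then by the pigeonhole principle many of our forms $\ell_1,\ell_2,\dots$ satisfy
$$\ell_j\equiv g_j\ell_1\pmod\ell,\qquad \ell_j\equiv g'_j\ell_1\pmod{\ell'},\qquad g_j,g_j'\in\pm x^{\mathbb Z}.$$
Inequivalence forces $g_j\ne g_j'$ for $j\ne1$. Hence $\ell_1=a\ell+b\ell'$ and $\ell_j=g_j'a\ell+g_jb\ell'$. Again by inequivalence, $ab\ne0$ and the ratios $g_j/g'_j$ are distinct. On $\ker\ell_1$ the form $\ell_j$ is equivalent to $(g_j/g_j'-1)b\ell'$, and each equivalence class contains at most two of these forms. So $\ker\ell_1$ will do.

Repeat this at most $\rho-1$ times. We obtain a line $W'\subset W$, defined by the vanishing of at most $\rho-1$ coordinates, on which as many coordinates as we like are nonzero and inequivalent, provided $J$ is large.

Divide $\mathcal A_n$ into classes according to the words in the coordinates defining $W'$, and let $\mathcal A_n'$ be a largest class. As $\mathsf h<\log q$, \eqref{gam} and \eqref{size} give $\log\#\mathcal A'_n\ge n\Gamma-o(n)$. The normalized differences of $\mathcal A_n'$ accumulate only on $\mathcal D\cap W'$. Fix $Q\in\mathcal D\cap W'$. Every element of $\mathcal D\cap W'$ equals $gQ$ for a power series $g$ with $g(0)\ne0$.

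\emph{Step 5: counting.} Write the nonzero inequivalent coordinates of $Q$ as $\pm x^{o_j}Q_j$ with $Q_j(0)=1$. The $Q_j$ are distinct series with coefficients in $\{0,\pm1\}$. Let $r$ and $n_0$ be large in terms of $Y$ and $\eta$. If $J$ is large, then after relabelling there are $n_0<n_1<\dots<n_{r-1}$ such that
$$Q_a-Q_b\text{ vanishes to order exactly }n_a\text{ at }0\qquad(1\le a<b\le r).$$
To find them, first keep a largest family that agrees up to degree $n_0$. At the first degree where the remaining series disagree, keep a largest agreeing family and set aside one series outside it. Then repeat.

For $u\in\mathcal A_n'$ and $j\le r$, let $v^j$ be the $j$th word of $u$ with its first $o_j$ digits deleted, reflected if the sign above is negative. Cut these words to a common length. Fix $\Lambda>n_{r-1}+\max_{j\le r}o_j$, and let $n$ be large. If $u,u'\in\mathcal A_n'$ first differ at $i\le n-\Lambda$, then up to position $i+n_{r-1}$ the differences $v^j-v'^j$ are the coefficients of $x^igQ_j$. Here $g$ does not depend on $j$, and $g(0)\ne0$.

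Call a position \emph{$a$-special} for $u$ if $v^a\ne v^{a+1}=\dots=v^r$ there. A position is $a$-special for at most one $a$. So for some $a<r$ there are at most $n/(r-1)$ such positions. Record this $a$, the set of $a$-special positions, and the digits of $v^a$ on every second block of $n_a$ consecutive positions.

We claim that $u$ and $u'$ as above have different records. Suppose not. The words $v^a$ and $v'^a$ differ at $i$. One of the positions $i$ and $i+n_a$ is recorded, so they agree at $i+n_a$. At that position the differences $v^b-v'^b$, $b>a$, are all equal, and they are not equal to $v^a-v'^a=0$. So all the $v^b$ have one digit there, and all the $v'^b$ have the other. The position is then $a$-special for exactly one of $u$ and $u'$, a contradiction.

Each record therefore comes from at most $2^{J\Lambda}$ tuples. If $r$ and $n_0$ are large enough, there are $O(e^{(\mathsf h/2+\eta)n})$ records. Hence $\Gamma\le\mathsf h/2+\eta$.
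\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.} Only the upper bound remains. Fix $\eta>0$ and a nonexceptional $q\in\B_{1,\aleph_0}\cap(q_{KL},t]$. Let $Y$ be the closure of $\mathbf U_{q'}$ for a rational $q'>q$. In base $q'$ it is separated, with constant $|S_{q'}|$. So if $q'$ is close to $q$, then $Y$ is separated in all bases near $q$, and its entropy $\mathsf h$ is less than both $\log q$ and $h(q)+\eta$. Let $J$ be given by Proposition \ref{slice}.

The countably infinite compact set $\Sigma_q(1)$ has infinitely many isolated points, and each has a tail in $Y$. To $a\in\Sigma_q(1)$ attach the number $\sum_iia_iz^{i-1}\in[1,(1-z)^{-2}]$. These numbers are distinct, because a nonzero power series with coefficients in $\{0,\pm1\}$ has no double zero in $(0,2^{-2/3}]$ \cite{PS}. So we can choose expansions $a^j\in w_jY$, $1\le j\le J$, where the $w_j$ are finite words, whose numbers $\lambda_j$ satisfy the hypothesis of Proposition \ref{slice}.

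Let $\mathcal K$ be the set of bases $s$ in which $1$ has an expansion $a^j(s)\in w_jY$ for every $j$. By separation, the tuple $a(s)=(a^j(s))_j$ is unique for $s$ near $q$, and it tends to $a(q)$ as $s\to q$. For $s,s'\in\mathcal K$ tending to $q$ we have
$$\Pi_s(a(s))-\Pi_s(a(s'))=\Pi_{s'}(a(s'))-\Pi_s(a(s'))=\Big(\frac1{s'}-\frac1s\Big)\big(\lambda+o(1)\big).$$
Suppose that $a(s)$ and $a(s')$ agree up to position $i$, and multiply by $s^i$. The result is the bounded vector $\Pi_s(\sigma^ia(s))-\Pi_s(\sigma^ia(s'))$, which is therefore within $o(1)$ of $\mathbb R\lambda$, uniformly in $i$. The same then holds with $\Pi_q$ in place of $\Pi_s$.

Thus for each $m$ there is a neighbourhood of $q$ in $\mathcal K$ on which every prefix of $a(s)$ of length at least $\max|w_j|$ has at most $N_m$ continuations of length $m$. Bases that share a prefix of length $i$ are within $O(\min(s,s')^{-i})$ of each other. So there is an open interval $O\ni q$ with rational endpoints such that
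$$\dim_H(\mathcal K\cap O)\le\frac{\Gamma(\lambda)+\eta}{\log q}\le\frac{h(q)}{2\log q}+5\eta .$$

There are only countably many possible sets $\mathcal K\cap O$. Those just obtained cover $\B_{1,\aleph_0}\cap(1,t]$ apart from a set of dimension $0$. Letting $\eta\to0$ completes the proof. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{AK} P. Allaart and D. Kong, On the continuity of the Hausdorff dimension of the univoque set, Adv. Math. 354 (2019), 106729.
\bibitem{Baker} S. Baker, On small bases which admit countably many expansions, J. Number Theory 147 (2015), 515--532.
\bibitem{BS} S. Baker and N. Sidorov, Expansions in non-integer bases: lower order revisited, Integers 14 (2014), A57.
\bibitem{EHJ} P. Erd\H os, M. Horv\'ath and I. Jo\'o, On the uniqueness of the expansions $1=\sum q^{-n_i}$, Acta Math. Hungar. 58 (1991), 333--342.
\bibitem{EJ1} P. Erd\H os and I. Jo\'o, On the number of expansions $1=\sum q^{-n_i}$, Ann. Univ. Sci. Budapest. Sect. Math. 35 (1992), 129--132.
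\bibitem{EJ2} P. Erd\H os and I. Jo\'o, On the number of expansions $1=\sum q^{-n_i}$. II, Ann. Univ. Sci. Budapest. Sect. Math. 36 (1993), 229--233.
\bibitem{EJK} P. Erd\H os, I. Jo\'o and V. Komornik, Characterization of the unique expansions $1=\sum q^{-n_i}$ and related problems, Bull. Soc. Math. France 118 (1990), 377--390.
\bibitem{GS} P. Glendinning and N. Sidorov, Unique representations of real numbers in non-integer bases, Math. Res. Lett. 8 (2001), 535--543.
\bibitem{Hoch} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy in $\mathbb R^d$, arXiv:1503.09043.
\bibitem{JR} T. Jordan and A. Rapaport, Dimension of ergodic measures projected onto self-similar sets with overlaps, Proc. London Math. Soc. 122 (2021), 191--206.
\bibitem{KKLL} C. Kalle, D. Kong, W. Li and F. L\"u, On the bifurcation set of unique expansions, Acta Arith. 188 (2019), 367--399.
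\bibitem{KKL} V. Komornik, D. Kong and W. Li, Hausdorff dimension of univoque sets and Devil's staircase, Adv. Math. 305 (2017), 165--196.
\bibitem{KL} V. Komornik and P. Loreti, Unique developments in non-integer bases, Amer. Math. Monthly 105 (1998), 636--639.
\bibitem{KL2} V. Komornik and P. Loreti, On the topological structure of univoque sets, J. Number Theory 122 (2007), 157--183.
\bibitem{PS} Y. Peres and B. Solomyak, Absolute continuity of Bernoulli convolutions, a simple proof, Math. Res. Lett. 3 (1996), 231--239.
\bibitem{Sid} N. Sidorov, Expansions in non-integer bases: lower, middle and top orders, J. Number Theory 129 (2009), 741--754.
\bibitem{Siegel} C. L. Siegel, Algebraic integers whose conjugates lie in the unit circle, Duke Math. J. 11 (1944), 597--602.
\bibitem{Smyth} C. J. Smyth, On the product of the conjugates outside the unit circle of an algebraic integer, Bull. London Math. Soc. 3 (1971), 169--175.
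\bibitem{ZK} Y. Zou and D. Kong, On a problem of countable expansions, J. Number Theory 158 (2016), 134--150.
\bibitem{ZWLB} Y. Zou, L. Wang, J. Lu and S. Baker, On small bases for which $1$ has countably many expansions, Mathematika 62 (2016), 362--377.
\end{thebibliography}

\end{document}
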